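\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\data}{\mathrm{data}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the end point gradient estimate for quasilinear
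elliptic equations with $p(x)$ growth on nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adimurthi, Byun and Park proved a Calder\'on--Zygmund estimate in
$L^{q(\cdot)}$ for equations of $p(x)$-Laplace type on quasiconvex domains,
including the end point $\inf q=1$. Their proof goes through estimates below
the natural exponent. We give a short proof of their local and global theorems
that works at the level of the energy. A blow-up argument shows that large
gradients carry little energy at small scales, and a Vitali covering of the
level sets of $|\nabla u|^{p(x)(q(x)-1)}$ then gives the estimate. The only
regularity theorem used is the classical interior gradient bound for autonomous
equations with constant exponent.

\medskip
\noindent\emph{Keywords:} variable exponent, Calder\'on--Zygmund theory,
end point estimate, quasiconvex domain.\\
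\emph{MSC:} 35J92, 35B65, 35R05.
\end{abstract}

\section{Introduction}

Since the work of Calder\'on and Zygmund \cite{CZ}, a basic question about an
elliptic equation has been whether the gradient of a solution is as integrable
as the datum. For $\dv(|\nabla u|^{p-2}\nabla u)=\dv(|\bff|^{p-2}\bff)$,
Iwaniec \cite{Iw} showed that it is:
\[
 |\bff|^p\in L^q\ \Longrightarrow\ |\nabla u|^p\in L^q,\qquad 1<q<\infty .
\]
We consider this question for the Dirichlet problem
\begin{equation}\label{pde}
 \left\{\begin{array}{rcll}
 \dv\cA(x,\nabla u)&=&\dv(|\bff|^{p(x)-2}\bff)&\text{in }\Om,\\
 u&=&0&\text{on }\partial\Om,
 \end{array}\right.
\end{equation}
where $\Om\subset\RR^n$, $n\ge2$, is a bounded domain and $\cA(x,\zeta)$
behaves like $|\zeta|^{p(x)-2}\zeta$.

For variable $p(\cdot)$ and constant $q$, interior estimates are due to Acerbi
and Mingione \cite{AM}, estimates on $\RR^n$ to Diening and Schwarzacher
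\cite{DS}, and estimates on Reifenberg flat domains with small BMO coefficients
to Byun, Ok and Ryu \cite{BOR}. See \cite{HLO} for more general growth
conditions. Byun and Ok \cite{BO} let $q$ vary as well and proved
\begin{equation}\label{goal}
 |\bff|^{p(\cdot)}\in L^{q(\cdot)}(\Om)\ \Longrightarrow\
 |\nabla u|^{p(\cdot)}\in L^{q(\cdot)}(\Om)
\end{equation}
for bounded log-H\"older exponents with $q^-=\inf q>1$. Their method uses the
maximal operator on $L^{q^-}$ and does not reach $q^-=1$, although
\eqref{goal} for $q\equiv1$ is just the energy estimate.

Adimurthi, Byun and Park \cite{ABP} proved \eqref{goal} for $q^-\ge1$, and on
quasiconvex domains, a class which contains both Reifenberg flat and convex
domains. To make room for the maximal operator, they replace
$|\nabla u|^{p(x)}$ by $|\nabla u|^{p(x)-\delta}$ and prove the comparison
estimates at this lower exponent. This calls for Lipschitz truncation,
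Muckenhoupt weights and Poincar\'e inequalities with variable exponent, and
Gehring's lemma. The parabolic result \cite{ABP2} also works below the natural
exponent.

\textbf{Our aim is to prove the two main theorems of \cite{ABP} without these
tools}, and without maximal functions or the case $q^->1$. Write
$U=|\nabla u|^{p(x)}$ and $F=|\bff|^{p(x)}$. The proof has two parts.

First, there is a constant $K$ such that, for every $\ve>0$ and a
correspondingly small $\gamma$,
\begin{equation}\label{intro-tail}
 \fint_{B_{2\rho}}\Big(U+\frac F\gamma\Big)dx\le\lambda
 \quad\Longrightarrow\quad
 \int_{B_{\rho/10}\cap\{U>K\lambda\}}U\,dx\le\ve\lambda|B_{\rho/10}|
\end{equation}
whenever $\rho$ is small and $\gamma^{-1}\le\lambda\le\rho^{-n-1}$. We prove
this by one blow-up. In the limit the datum disappears, the exponent and the
coefficients become constant, and the domain becomes convex, so the limit
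solution is Lipschitz.

Second, we slice the integral to be estimated as follows:
\begin{equation}\label{intro-slice}
 \int_\Om U^{q(x)}\,dx=\int_0^\infty\int_{\{U^{q(x)-1}>t\}}U\,dx\,dt .
\end{equation}
For fixed $t$ we cover the inner set by exit time balls, using at the point $x$
its own level $\lambda=t^{1/(q(x)-1)}$. By log-H\"older continuity,
$\lambda^{q(y)-1}$ is comparable to $t$ throughout such a ball, so the
estimates \eqref{intro-tail} can be summed. \emph{No constant in this argument
depends on $q^--1$, and the end point needs no separate treatment.}

Much of the framework is borrowed. Exit time coverings for $U+F/\gamma$, as a
substitute for maximal functions, are due to Acerbi and Mingione \cite{AM2}.
The approach by approximation and compactness follows Caffarelli and Peral
\cite{CP} and Byun and Wang \cite{BW}, and the limit equation is identified by
Minty's method \cite{Mi}. Gradient estimates on quasiconvex domains were
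developed by Jia, Li and Wang \cite{JLW} and by Byun, Kwon, So and Wang
\cite{BKSW}. The latter paper contains a Lipschitz bound on convex domains,
which we reprove in the form needed here. What we add is the slicing
\eqref{intro-slice} with point-dependent levels, of which we know no earlier
use for this problem, and the direct proof of \eqref{intro-tail}.

Section~\ref{s:assumptions} lists the hypotheses and Section~\ref{s:main}
states the theorems. Section~\ref{s:background} records the classical facts we
use. We prove \eqref{intro-tail} in Section~\ref{s:apriori}, carry out the
covering in Section~\ref{s:covering}, and deduce the theorems in
Section~\ref{s:CZ}.

\section{Assumptions on $p(\cdot)$, $\cA$ and $\Om$}\label{s:assumptions}

The hypotheses are those of \cite[Section 2]{ABP}.

\subsection{Structure of the exponent}
A function $s:\Om\to\RR$ is \emph{log-H\"older continuous with constant $L_s$}
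if
\[
 |s(x)-s(y)|\log\frac1{|x-y|}\le L_s
 \qquad\text{for }x,y\in\Om,\ 0<|x-y|\le\tfrac12 .
\]
We assume that $p(\cdot)$ has this property and that
$1<p^-\le p(x)\le p^+<\infty$.

\subsection{Structure of the nonlinearity}
The field $\cA(x,\zeta)$ is measurable in $x$, continuous in $\zeta$, and
differentiable in $\zeta\ne0$. For some $\mu\in[0,1]$ and
$\Lambda_0,\Lambda_1>0$,
\begin{gather}
 (\mu^2+|\zeta|^2)^{\frac12}|D_\zeta\cA(x,\zeta)|+|\cA(x,\zeta)|
 \le\Lambda_1(\mu^2+|\zeta|^2)^{\frac{p(x)-1}2},\label{growth}\\
 \ip{D_\zeta\cA(x,\zeta)\xi}{\xi}
 \ge\Lambda_0(\mu^2+|\zeta|^2)^{\frac{p(x)-2}2}|\xi|^2\label{ellipticity}
\end{gather}
for a.e.\ $x\in\Om$, all $\zeta\neq0$ and all $\xi\in\RR^n$. Integration along
segments gives the usual consequence
\begin{equation}\label{monotone}
 \ip{\cA(x,\zeta)-\cA(x,\xi)}{\zeta-\xi}
 \ge c\,(\mu^2+|\zeta|^2+|\xi|^2)^{\frac{p(x)-2}2}|\zeta-\xi|^2,
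 \qquad c=c(\Lambda_0,p^\pm)>0 .
\end{equation}

\subsection{Structure of the domain}
Throughout, $0<\sigma<1/4$, $0<S_0<1$ and $\Om_r(x)=\Om\cap B_r(x)$.

\begin{definition}
The domain $\Om$ is \emph{$(\gamma,\sigma,S_0)$-quasiconvex} if, for all
$z\in\partial\Om$ and $0<r\le S_0$, the set $\Om_r(z)$ contains a ball of
radius $\sigma r$, and there is a unit vector $\nu=\nu(z,r)$ with
\begin{equation}\label{halfspace}
 \Om_r(z)\subset\{x:\ip{x-z}{\nu}\ge-\gamma r\}.
\end{equation}
\end{definition}

If $x_0\in\Om$, then $B_{r/2}(x_0)$ either lies in $\Om$ or contains a boundary
point. Hence
\begin{equation}\label{density}
 |\Om_r(x_0)|\ge(\sigma/2)^n|B_r|\qquad\text{for }x_0\in\Om,\ 0<r\le S_0 .
\end{equation}

\subsection{Smallness condition}
For $\zeta\ne0$ and a ball $B$, put
\[
 \hA(x,\zeta)=\frac{\cA(x,\zeta)}{(\mu^2+|\zeta|^2)^{\frac{p(x)-1}2}},\qquad
 \Theta_B(x)=\sup_{\zeta\ne0}\Big|\hA(x,\zeta)-\fint_B\hA(y,\zeta)\,dy\Big| .
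\]
As in \cite{ABP}, $\hA$ is understood to be defined for all $x\in\RR^n$.

\begin{definition}\label{vanishing}
The triple $(p(\cdot),\cA,\Om)$ is \emph{$(\gamma,\sigma,S_0)$-vanishing} if
\begin{itemize}
\item[(i)] $|p(x)-p(y)|\log\frac1{|x-y|}\le\gamma$ for $x,y\in\Om$ with
$0<|x-y|\le S_0$;
\item[(ii)] $\fint_B\Theta_B\,dx\le\gamma$ for every ball $B$ of radius at most
$S_0$;
\item[(iii)] $\Om$ is $(\gamma,\sigma,S_0)$-quasiconvex.
\end{itemize}
\end{definition}
These conditions remain true when $\gamma$ is increased.

\subsection{Notation}
We write $\data=(n,p^-,p^+,\Lambda_0,\Lambda_1)$, $s^-_E=\inf_Es$,
$s^+_E=\sup_Es$, $p'=p/(p-1)$ and $h_+=\max\{h,0\}$, and we agree that $0^0=1$.
The space $W^{1,p(\cdot)}_0(\Om)$ is the closure of $C_c^\infty(\Om)$ in
$W^{1,p(\cdot)}(\Om)$. We always have $\bff\in L^{p(\cdot)}(\Om,\RR^n)$, and
$u\in W^{1,p(\cdot)}_0(\Om)$ is the weak solution of \eqref{pde}, with test
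functions in $W^{1,p(\cdot)}_0(\Om)$. We set
\[
 U=|\nabla u|^{p(x)},\qquad F=|\bff|^{p(x)},\qquad
 M_0=\int_\Om(F+1)\,dx+1,
\]
and extend $u$, $\bff$, $U$ and $F$ by zero outside $\Om$.

\section{Main theorems}\label{s:main}

We begin with the local estimate.

\begin{theorem}\label{thm:local}
Let $q(\cdot)$ be log-H\"older continuous with $1<q^-\le q(\cdot)\le q^+<\infty$,
and let $\delta_0=\min\{1/5,\,1-1/q^-\}$. There is
$\gamma_0=\gamma_0(\data,L_p,L_q,q^+)\in(0,1/4)$ with the following property.
If $(p(\cdot),\cA,\Om)$ is $(\gamma,\sigma,S_0)$-vanishing for some
$\gamma\le\gamma_0$, then
\begin{multline*}
 \fint_{\Om_r(x_0)}|\nabla u|^{(p(x)-\delta)q(x)}dx\\
 \le C\bigg\{\Big(\fint_{\Om_{4r}(x_0)}|\nabla u|^{p(x)-\delta}dx
 \Big)^{q^-_{\Om_{4r}(x_0)}}
 +\fint_{\Om_{4r}(x_0)}|\bff|^{(p(x)-\delta)q(x)}dx+1\bigg\}
\end{multline*}
for all $x_0\in\Om$, $\delta\in(0,\delta_0)$ and $0<r\le1/(C_0M_0)$. Here
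$C=C(\data,L_p,L_q,q^+,\sigma)$ and $C_0=C_0(\data,L_p,L_q,q^+,S_0)$.
\end{theorem}

The global estimate includes the end point.

\begin{theorem}\label{thm:global}
Let $M^+>1$ and let $s(\cdot)$ be log-H\"older continuous with
$1\le s(\cdot)\le M^+$. There is $\gamma_0=\gamma_0(\data,L_s,M^+)\in(0,1/4)$
with the following property. If $(p(\cdot),\cA,\Om)$ is
$(\gamma,\sigma,S_0)$-vanishing for some $\gamma\le\gamma_0$, then
\[
 \int_\Om|\nabla u|^{p(x)s(x)}dx\le
 C\bigg\{\Big(\int_\Om|\bff|^{p(x)s(x)}dx\Big)^{n(M^+-1)+M^+}+1\bigg\}
\]
with $C=C(\data,L_s,M^+,S_0,|\Om|)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.2 of \cite{ABP}. The global theorem
there requires $\sup s<M^+$, and \cite[Remark 3.3]{ABP} asks whether equality
can be allowed. Theorem~\ref{thm:global} allows it, and its constants do not
depend on $\sigma$. Our $\gamma_0$ comes from a compactness argument and is not
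explicit.
\end{remark}

\begin{remark}
As in the statement of \cite[Theorem 3.1]{ABP}, the number $\delta_0$ depends
on $q^-$. On the way to their global theorem, the authors of \cite{ABP} argue
further that this dependence can be removed, which gives estimates below the
natural exponent. We neither use nor prove that intermediate assertion.
\end{remark}

\section{Background material}\label{s:background}

Apart from the facts below, we use only textbook results: the Poincar\'e
inequality, the theorems of Rellich and Arzel\`a--Ascoli, Lebesgue points,
Vitali's covering lemma, and the solvability of monotone Dirichlet problems.

\subsection{The interior gradient bound}
In this subsection $p\in[p^-,p^+]$ is a constant. The following estimate is
classical, see \cite{DiB,To,DM}. The version in \cite[Lemma 5.1]{Li} shows that
the constant is uniform for $p\in[p^-,p^+]$.

\begin{lemma}\label{lem:interior}
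Let $a\in C^\infty(\RR^n,\RR^n)$ satisfy \eqref{growth} and
\eqref{ellipticity} with the constant exponent $p$ and some $\mu\in(0,1]$. If
$v\in W^{1,p}(B_\rho)$ is a weak solution of $\dv a(\nabla v)=0$ in $B_\rho$,
then
\begin{equation}\label{interior}
 \|\nabla v\|^p_{L^\infty(B_{\rho/2})}
 \le C(\data)\fint_{B_\rho}(|\nabla v|+\mu)^p\,dx .
\end{equation}
\end{lemma}

Our blow-up produces fields that are slightly less regular. Call
$a\in C(\RR^n,\RR^n)$ a \emph{limit field} with exponent $p$ if it is locally
Lipschitz on $\RR^n\setminus\{0\}$ and satisfies \eqref{growth} and
\eqref{ellipticity}, with exponent $p$ and $\mu=0$, for a.e.\ $\zeta$.

Inequalities \eqref{monotone} and \eqref{interior} hold for limit fields, with
$\mu=0$. Indeed, the mollification of $|\zeta|^{p-2}$ at scale $\mu$ is
comparable to $(\mu^2+|\zeta|^2)^{(p-2)/2}$. So the mollified field $a_\mu$
satisfies the hypotheses of Lemma~\ref{lem:interior} with constants depending
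only on $\data$, and \eqref{monotone} follows as $\mu\to0$. Given a solution
$v$ for $a$, let $v_\mu\in v+W^{1,p}_0(B_\rho)$ solve
$\dv a_\mu(\nabla v_\mu)=0$. These functions are bounded in $W^{1,p}$, and
\[
 \int_{B_\rho}\ip{a_\mu(\nabla v_\mu)-a_\mu(\nabla v)}{\nabla v_\mu-\nabla v}
 =\int_{B_\rho}\ip{a(\nabla v)-a_\mu(\nabla v)}{\nabla v_\mu-\nabla v}\to0 .
\]
By \eqref{monotone}, and H\"older's inequality if $p<2$, we get
$\nabla v_\mu\to\nabla v$ in $L^p$. Thus \eqref{interior} passes to the limit.

\subsection{Three elementary facts}
\begin{lemma}\label{lem:trace}
Let $D$ be bounded, open and convex, and let $1<p<\infty$. If
$\varphi\in W^{1,p}(\RR^n)$ vanishes a.e.\ outside $D$, then
$\varphi\in W^{1,p}_0(D)$.
\end{lemma}
\begin{proof}
We may assume $0\in D$. For $t>1$ the function $\varphi(t\,\cdot)$ has compact
support in $D$, and it tends to $\varphi$ in $W^{1,p}$ as $t\downarrow1$.
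\end{proof}

Log-H\"older continuity is used in the way that goes back to Zhikov \cite{Zh}:
if $A\ge1$ and $0<\rho\le1/2$, then taking logarithms shows that
\begin{equation}\label{logholder}
 1\le\lambda\le A\rho^{-n-1},\quad|\omega|\le\frac{L}{\log(1/\rho)}
 \qquad\Longrightarrow\qquad\lambda^\omega\le A^{2L}e^{(n+1)L}.
\end{equation}
The last fact is needed only for the local theorem.

\begin{lemma}[{\cite[Lemma 6.1]{Gi}}]\label{lem:iteration}
Let $\phi\ge0$ be bounded on $[\rho,2\rho]$, and let $A,B\ge0$ and $\alpha>0$.
If $\phi(r_1)\le\frac12\phi(r_2)+A(r_2-r_1)^{-\alpha}+B$ whenever
$\rho\le r_1<r_2\le2\rho$, then $\phi(\rho)\le C(\alpha)(A\rho^{-\alpha}+B)$.
\end{lemma}

\section{A priori estimates}\label{s:apriori}

In this section $c$ and $C$ depend only on $\data$.

\subsection{The energy estimate}
By \eqref{growth} and \eqref{monotone} we have
$\ip{\cA(x,\zeta)}{\zeta}\ge c|\zeta|^{p(x)}-C$. Testing \eqref{pde} with $u$
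and using Young's inequality, we get
\begin{equation}\label{energy}
 \int_\Om U\,dx\le CM_0 .
\end{equation}

\subsection{$L^\infty$ gradient estimate on convex domains}

\begin{lemma}\label{lem:convex}
Let $a$ be a limit field with exponent $p\in[p^-,p^+]$, and let $D\subset B_1$
be open and convex. Suppose that $v\in W^{1,p}(B_1)$ vanishes a.e.\ in
$B_1\setminus D$ and solves $\dv a(\nabla v)=0$ in $D$. Then
\[
 \|\nabla v\|_{L^\infty(B_{1/8})}\le C\|v\|_{W^{1,p}(B_1)} .
\]
\end{lemma}

\begin{proof}
We may assume $v\ne0$. We use the following comparison principle. Let
$B\subset B_1$ be a ball, let $0\le h\in W^{1,p}(B)$ satisfy
$\dv a(\nabla h)\le0$ weakly in $D\cap B$, and suppose
$(v-h)_+\in W^{1,p}_0(B)$. Then $v\le h$ in $B$. Indeed, $(v-h)_+$ vanishes
outside $D\cap B$, so it lies in $W^{1,p}_0(D\cap B)$ by
Lemma~\ref{lem:trace}. Testing with it and using \eqref{monotone} shows that it
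is zero. Every upper bound for $v$ obtained below also holds for $-v$, because
$-a(-\,\cdot)$ is again a limit field.

\emph{Step 1: $v$ is bounded.} Let $h\in v_++W^{1,p}_0(B_1)$ solve
$\dv a(\nabla h)=0$ in $B_1$. Testing with $(-h)_+$ gives $h\ge0$, and testing
with $h-v_+$ gives $\|h\|_{W^{1,p}(B_1)}\le C\|v\|_{W^{1,p}(B_1)}$. By
comparison, $v\le h$. Now \eqref{interior} bounds $\nabla h$, and hence $h$, on
$B_{1/2}$. Therefore
\begin{equation}\label{vbounded}
 |v|\le m:=C\|v\|_{W^{1,p}(B_1)}\qquad\text{a.e.\ in }B_{1/2}.
\end{equation}

\emph{Step 2: a barrier.} Let $z\in\partial D\cap B_{1/4}$. By convexity there
is $y_0$ with $|y_0-z|=1/16$ and $D\cap\overline{B_{1/16}(y_0)}=\emptyset$. Put
\[
 \beta=\frac{n\Lambda_1}{\Lambda_0},\qquad
 h(y)=\frac{m}{1-2^{-\beta}}\Big(1-(16|y-y_0|)^{-\beta}\Big)_+ .
\]
In $D$, with $e=(y-y_0)/|y-y_0|$, we have
$D^2h=\frac{|\nabla h|}{|y-y_0|}\big(I-(\beta+2)\,e\otimes e\big)$. So
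$\nabla h$ is a local diffeomorphism of $D$ into $\RR^n\setminus\{0\}$. Hence
$a(\nabla h)$ is locally Lipschitz in $D$, the chain rule holds a.e., and
\[
 \dv a(\nabla h)=\tr\big(Da(\nabla h)D^2h\big)
 \le\frac{|\nabla h|^{p-1}}{|y-y_0|}\big(n\Lambda_1-(\beta+2)\Lambda_0\big)
 \le0 .
\]
Moreover $h\ge m$ outside $B_{1/8}(y_0)$, and this ball is compactly contained
in $B_{1/2}$. By \eqref{vbounded} and comparison, $v\le h$ in $B_{1/2}$. Since
$h(z)=0$ and $|\nabla h|\le Cm$,
\begin{equation}\label{vlinear}
 |v(y)|\le Cm|y-z|\qquad\text{for a.e.\ }y\in B_{1/2}.
\end{equation}

\emph{Step 3: the gradient.} Let $y\in D\cap B_{1/8}$ and
$d=\min\{\dist(y,\partial D),1/8\}$. Then $|v|\le Cmd$ on $B_d(y)$, by
\eqref{vbounded} if $d=1/8$ and by \eqref{vlinear} otherwise. Testing with
$\eta^pv$ for a standard cut-off function $\eta$ gives
\[
 \fint_{B_{d/2}(y)}|\nabla v|^p\le Cd^{-p}\fint_{B_d(y)}|v|^p\le Cm^p .
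\]
By \eqref{interior}, $|\nabla v|\le Cm$ near $y$. Finally, $\nabla v=0$ a.e.\
outside $D$.
\end{proof}

\subsection{The energy carried by large gradients}

\begin{proposition}\label{prop:tail}
There is $K=K(\data)\ge2$ such that, for every $\ve>0$, some
$\gamma=\gamma(\data,\ve)\in(0,1/4)$ has the following property. If
$(p(\cdot),\cA,\Om)$ is $(\gamma,\sigma,S_0)$-vanishing, $x_0\in\Om$, and
\begin{equation}\label{tail-hyp}
 0<\rho\le\frac{S_0}{16},\qquad\frac1\gamma\le\lambda\le\rho^{-n-1},\qquad
 \fint_{B_{2\rho}(x_0)}\Big(U+\frac F\gamma\Big)dx\le\lambda,
\end{equation}
then
\begin{equation}\label{tail}
 \int_{B_{\rho/10}(x_0)\cap\{U>K\lambda\}}U\,dx\le\ve\lambda|B_{\rho/10}| .
\end{equation}
\end{proposition}

\begin{proof}
Consider any sequence of problems satisfying the hypotheses with
$\gamma=\gamma_k\to0$. Everything except $\data$ may depend on $k$, but we
display the index only on the rescaled objects. Arguing by contradiction, it
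suffices to show that the left side of \eqref{tail} is $o(\lambda\rho^n)$ along
a subsequence, for a constant $K$ depending only on $\data$. We pass to
subsequences freely and take $k$ large.

\emph{Step 1: rescaling.} Let $\Theta=\Theta_{B_{2\rho}(x_0)}$. Choose
$\bar x\in\Om_{2\rho}(x_0)$ at which the structure conditions hold and $\Theta$
does not exceed its mean over $\Om_{2\rho}(x_0)$. By the triangle inequality,
\begin{equation}\label{freeze}
 \int_{\Om_{2\rho}(x_0)}\sup_{\zeta\ne0}|\hA(x,\zeta)-\hA(\bar x,\zeta)|\,dx
 \le2\int_{\Om_{2\rho}(x_0)}\Theta\,dx\le2\gamma_k|B_{2\rho}| .
\end{equation}
For $x\notin\Om$ we now redefine $p(x)=p(\bar x)$ and
$\cA(x,\cdot)=\cA(\bar x,\cdot)$. Put $\bar p_k=p(\bar x)$,
$m=\lambda^{1/\bar p_k}$, $\mu_k=\mu/m$ and $\Om^k=(\Om-x_0)/\rho$. With
$x=x_0+\rho y$, set
\begin{gather*}
 p_k(y)=p(x),\qquad\kappa_k(y)=m^{p(x)-\bar p_k},\qquad
 w_k(y)=\frac{u(x)}{\rho m},\qquad
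 g_k(y)=m^{1-\bar p_k}|\bff(x)|^{p(x)-2}\bff(x),\\
 A_k(y,\xi)=m^{1-\bar p_k}\cA(x,m\xi),\qquad
 a_k(\xi)=m^{1-\bar p_k}\cA(\bar x,m\xi).
\end{gather*}
Then
\begin{equation}\label{rescaled}
 \dv A_k(y,\nabla w_k)=\dv g_k\qquad\text{in }\Om^k .
\end{equation}
Since $\rho\le S_0/16$, Definition~\ref{vanishing}(i) gives
$|p_k-\bar p_k|\le2\gamma_k/\log(1/\rho)$ on $B_2$. By \eqref{tail-hyp},
$\gamma_k^{-1/p^+}\le m\le\rho^{-n-1}$. So for some constant $p_0\in[p^-,p^+]$,
\begin{equation}\label{uniform}
 p_k\to p_0\ \text{ and }\ \kappa_k\to1\quad\text{uniformly on }B_2,
 \qquad\mu_k\to0 .
\end{equation}
In particular $\frac12\le\kappa_k\le2$. Hence $A_k$ satisfies \eqref{growth}
and \eqref{ellipticity} on $B_2$ with $p_k$, $\mu_k$, $\Lambda_0/2$ and
$2\Lambda_1$. From $|\nabla w_k|^{p_k}=U/(\kappa_k\lambda)$ and
$|g_k|^{p_k'}=\kappa_k^{p_k'-1}F/\lambda$ we obtain
\begin{equation}\label{bounds}
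 \fint_{B_2}|\nabla w_k|^{p_k}\le2,\qquad
 \fint_{B_2}|A_k(y,\nabla w_k)|^{p_k'}\le C,\qquad
 \fint_{B_2}|g_k|^{p_k'}\le C\gamma_k .
\end{equation}

The fields $a_k$ satisfy \eqref{growth} and \eqref{ellipticity} with
$\bar p_k$, $\mu_k$, $\Lambda_0$ and $\Lambda_1$. By Arzel\`a--Ascoli they
converge locally uniformly on $\RR^n$ to some $a$. Their derivatives converge
weakly-$*$ on compact subsets of $\RR^n\setminus\{0\}$, so $a$ is a limit field
with exponent $p_0$. Since
\[
 A_k(y,\xi)=\kappa_k(y)\,(\mu_k^2+|\xi|^2)^{\frac{p_k(y)-1}2}\,\hA(x,m\xi),
\]
\eqref{freeze} and \eqref{uniform} show that, for each $T$, the uniformly
bounded functions $\sup_{|\xi|\le T}|A_k(\cdot,\xi)-a_k(\xi)|$ tend to zero in
$L^1(B_2)$. Consequently,
\begin{equation}\label{fields}
 A_k(\cdot,\xi(\cdot))\to a(\xi(\cdot))\ \text{ in }L^\ell(B_1)
 \qquad\text{for all }\ell<\infty\text{ and }\xi\in L^\infty(B_1,\RR^n).
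\end{equation}
Finally, by \eqref{halfspace}, for each $z\in\partial\Om^k$ there is a unit
vector $\nu$ with
\begin{equation}\label{flat}
 \Om^k\cap B_2(z)\subset\{y:\ip{y-z}{\nu}\ge-2\gamma_k\}.
\end{equation}

\emph{Step 2: the limit function.} If $B_1\subset\Om^k$, subtract from $w_k$
its mean over $B_2$. Otherwise $B_1$ meets $\partial\Om^k$, and \eqref{flat}
shows that $w_k$ vanishes on a subset of $B_2$ of measure at least $c(n)$. In
both cases the Poincar\'e inequality gives $\|w_k\|_{L^1(B_2)}\le C$. Also, in
both cases $w_k=0$ on $B_1\setminus\Om^k$, and $\eta w_k$ is a test function for
\eqref{rescaled} whenever $\eta\in C_c^\infty(B_1)$.

For each $1<\ell<p_0$, \eqref{uniform} and \eqref{bounds} give
$\fint_{B_2}|\nabla w_k|^\ell\le3$ for large $k$. Likewise
$\fint_{B_2}|A_k(y,\nabla w_k)|^\ell\le C$ for $1<\ell<p_0'$ and large $k$.
Using Rellich's theorem with $\ell$ close to $p_0$, we find $v$ and $b$ such
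that
\begin{equation}\label{limits}
\begin{aligned}
 \nabla w_k&\rightharpoonup\nabla v
  &&\text{in }L^\ell(B_2)\text{ for }1<\ell<p_0,\\
 A_k(\cdot,\nabla w_k)&\rightharpoonup b
  &&\text{in }L^\ell(B_2)\text{ for }1<\ell<p_0',\\
 w_k&\to v&&\text{a.e.\ and in }L^{\ell_0}(B_2)\text{ for some }\ell_0>p_0 .
\end{aligned}
\end{equation}
The bounds above do not depend on $\ell$. By lower semicontinuity, therefore,
\begin{equation}\label{vnorm}
 b\in L^{p_0'}(B_2,\RR^n),\qquad\|v\|_{W^{1,p_0}(B_2)}\le C .
\end{equation}

\emph{Step 3: the limit domain.} The $1$-Lipschitz functions
$\min\{1,\dist(\cdot,\RR^n\setminus\Om^k)\}$ converge uniformly on $B_1$ to a
function $d$. Let $D=\{y\in B_1:d(y)>0\}$, an open set which may be empty. Each
compact subset of $D$ lies in $\Om^k$ for large $k$. We claim that
\begin{equation}\label{domain}
 D\text{ is convex}\qquad\text{and}\qquad v=0\ \text{ a.e.\ in }B_1\setminus D .
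\end{equation}

Let $\Gamma$ be the set of points of $B_1$ that are cluster points of sequences
$z_k\in\partial\Om^k$. Let $z\in\Gamma$. Passing to the limit in \eqref{flat},
we find a unit vector $\nu$ such that every point of
\[
 H_z=\{y\in B_1:\ip{y-z}{\nu}<0\}
\]
lies outside $\Om^k$ for infinitely many $k$. Hence $d=0$ on $H_z$, and $v=0$
a.e.\ on $H_z$. As $D$ is open, $\ip{y-z}{\nu}>0$ for all $y\in D$. In
particular, no segment with end points in $D$ meets $\Gamma$.

Suppose that $y,y'\in D$ and that $d(z')=0$ at some $z'\in[y,y']$. Choose
$z_k'\notin\Om^k$ with $z'_k\to z'$. For large $k$ the segment $[y,z_k']$
contains a point of $\partial\Om^k$. A cluster point of these points lies in
$\Gamma\cap[y,y']$, which is impossible. So $D$ is convex.

Next let $z\in B_1$ be a Lebesgue point of $v$ at which $w_k(z)\to v(z)\ne0$.
Then $z\in\Om^k$ for large $k$. Moreover $z\notin\Gamma$, since $v$ cannot
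vanish a.e.\ on a half ball centered at $z$. Hence $d(z)>0$, and
\eqref{domain} is proved.

\emph{Step 4: the limit equation.} By \eqref{bounds} and Young's inequality
with a small parameter, $\int_{B_1}\ip{g_k}{\psi_k}\to0$ whenever
$\int_{B_1}|\psi_k|^{p_k}$ is bounded. So \eqref{rescaled} gives $\dv b=0$ in
$D$. Let $0\le\eta\in C_c^\infty(B_1)$. Testing \eqref{rescaled} with
$\eta w_k$ and using \eqref{limits}, we get
\begin{align*}
 \int\eta\ip{A_k(y,\nabla w_k)}{\nabla w_k}
 &=\int\ip{g_k}{\nabla(\eta w_k)}-\int w_k\ip{A_k(y,\nabla w_k)}{\nabla\eta}\\
 &\longrightarrow-\int v\ip{b}{\nabla\eta}=\int\eta\ip{b}{\nabla v}.
\end{align*}
The last equality holds because $\eta v\in W^{1,p_0}_0(D)$, by \eqref{domain}
and Lemma~\ref{lem:trace}. Together with \eqref{fields} and \eqref{limits},
this shows that for every $\xi\in L^\infty(B_1,\RR^n)$,
\begin{equation}\label{minty}
 \int\eta\ip{A_k(y,\nabla w_k)-A_k(y,\xi)}{\nabla w_k-\xi}
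 \longrightarrow\int\eta\ip{b-a(\xi)}{\nabla v-\xi}.
\end{equation}
The integrand on the left is nonnegative. So the right side is nonnegative for
bounded $\xi$, and by density for all $\xi\in L^{p_0}$. Take
$\xi=\nabla v\pm t\psi$ with $\psi$ bounded, divide by $t$, and let
$t\downarrow0$. This gives $b=a(\nabla v)$ a.e.\ in $B_1$. Thus
$\dv a(\nabla v)=0$ in $D$.

\emph{Step 5: conclusion.} By Lemma~\ref{lem:convex}, \eqref{vnorm} and
\eqref{domain}, we have $|\nabla v|\le K_0$ a.e.\ in $B_{1/8}$, where
$K_0=K_0(\data)\ge1$. In \eqref{minty} take $\xi=\chi_{B_{1/8}}\nabla v$ and
$\eta\in C_c^\infty(B_{1/8})$ with $\eta=1$ on $B_{1/10}$. The limit is then
zero. Where $|\nabla w_k|\ge2K_0$ we have
\[
 |\nabla w_k-\xi|\ge\tfrac12|\nabla w_k|,\qquad
 |\nabla w_k|^2\le\mu_k^2+|\nabla w_k|^2+|\xi|^2\le2|\nabla w_k|^2,
\]
so by \eqref{monotone} the integrand on the left of \eqref{minty} is at least
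$c\,\eta|\nabla w_k|^{p_k}$ there. Therefore
\[
 \int_{B_{1/10}\cap\{|\nabla w_k|\ge2K_0\}}|\nabla w_k|^{p_k}\,dy\to0 .
\]
Set $K=2(2K_0)^{p^+}$. Since $U(x)\le2\lambda|\nabla w_k(y)|^{p_k(y)}$, the
inequality $U>K\lambda$ forces $|\nabla w_k|\ge2K_0$. Scaling back, the left
side of \eqref{tail} is $o(\lambda\rho^n)$.
\end{proof}

\section{Covering arguments}\label{s:covering}

Fix $M^+>1$ and $L\ge0$. In this section $s:\Om\to[1,M^+]$ is any log-H\"older
continuous function with constant at most $L$. With $K$ from
Proposition~\ref{prop:tail}, define $N$ and then $\ve$ by
\begin{equation}\label{constants}
 N=e^{(n+1)L}K^{M^+-1},\qquad
 \ve_1:=2\cdot5^n\ve=\frac1{2^{M^++1}N^2}\le\frac14 .
\end{equation}
Let $\gamma_0=\gamma(\data,\ve)$ be given by Proposition~\ref{prop:tail}, assume
that $(p(\cdot),\cA,\Om)$ is $(\gamma_0,\sigma,S_0)$-vanishing, and put
\[
 G=U+F/\gamma_0 .
\]
By \eqref{energy} there is $C_1=C_1(\data,L,M^+)\ge16$ such that
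\begin{equation}\label{R0}
 R_0:=\frac{S_0}{C_1M_0}\qquad\text{satisfies}\qquad
 \int_\Om G\,dx\le\frac{|B_1|}{100^nR_0}.
\end{equation}
For a nonempty open set $E\subset\Om$ and $0<R\le R_0$, let
\begin{equation}\label{lambda0}
 E_R=\{x\in\Om:\dist(x,E)<R\},\qquad
 \lambda_0=\frac1{\gamma_0}+\frac1{|B_{R/100}|}\int_{E_R}G\,dx,\qquad
 t_0=\lambda_0^{s_E^+-1}.
\end{equation}

\begin{lemma}\label{lem:level}
For every $t\ge t_0$,
\[
 \int_{E\cap\{U^{s(x)-1}>Nt\}}U\,dx
 \le\ve_1\int_{E_R\cap\{G^{s(x)-1}\ge t/N\}}G\,dx .
\]
\end{lemma}

\begin{proof}
Let $x\in E$ be a Lebesgue point of $G$ with $U(x)^{s(x)-1}>Nt$. Since
$Nt\ge1$, we have $s(x)>1$, and we may define
\[
 \lambda_x=t^{1/(s(x)-1)} .
\]
Then $\lambda_0\le\lambda_x<G(x)$. The mean of $G$ over $B_\tau(x)$ is
continuous in $\tau$, tends to $G(x)$ as $\tau\to0$, and is less than
$\lambda_0$ for $R/100\le\tau\le R$. Let $\tau_x<R/100$ be the largest
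$\tau\le R$ at which it equals $\lambda_x$. Write $B^x=B_{\tau_x}(x)$ and
$\rho=50\tau_x$. By maximality and \eqref{R0},
\[
 \fint_{B_{2\rho}(x)}G\le\lambda_x,\qquad
 \frac1{\gamma_0}\le\lambda_x=\fint_{B^x}G
 \le\frac1{(100\tau_x)^nR_0}\le\rho^{-n-1}.
\]
So Proposition~\ref{prop:tail} applies at the level $\lambda_x$. Also, by
\eqref{logholder},
\begin{equation}\label{comparable}
 e^{-(n+1)L}\,t\le\lambda_x^{s(y)-1}\le e^{(n+1)L}\,t
 \qquad\text{for }y\in\Om\cap5B^x .
\end{equation}
By \eqref{comparable} and the choice of $N$, at such points $y$,
\[
 U(y)^{s(y)-1}>Nt\ \Longrightarrow\ U(y)>K\lambda_x,\qquad
 G(y)>\frac{\lambda_x}2\ \Longrightarrow\ G(y)^{s(y)-1}\ge\frac tN .
\]
The set $\{G\le\lambda_x/2\}$ carries at most half of
$\int_{B^x}G=\lambda_x|B^x|$. Since $5B^x=B_{\rho/10}(x)$, estimate
\eqref{tail} now gives
\[
 \int_{\Om\cap5B^x\cap\{U^{s(y)-1}>Nt\}}U\,dy
 \le5^n\ve\lambda_x|B^x|
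 \le\ve_1\int_{\Om\cap B^x\cap\{G^{s(y)-1}\ge t/N\}}G\,dy .
\]
By Vitali's lemma, there are countably many disjoint balls $B^{x_j}$ such that
the balls $5B^{x_j}$ cover all the points $x$ considered. As
$\Om\cap B^{x_j}\subset E_R$, summing over $j$ proves the lemma.
\end{proof}

For $T>0$ and a function $h\ge0$ on $\Om$, put
$\Phi_T(h)=h\min\{h^{s(x)-1},T\}$. Then $\Phi_T(U)\le TU$ is integrable, and it
increases to $U^{s(x)}$ as $T\to\infty$.

\begin{corollary}\label{cor:main}
For every $T>0$,
\[
 \int_E\Phi_T(U)\,dx\le\frac12\int_{E_R}\Phi_T(U)\,dx
 +\gamma_0^{-M^+}\int_{E_R}F^{s(x)}\,dx+Nt_0\int_EU\,dx .
\]
\end{corollary}

\begin{proof}
We use Fubini's theorem, the trivial bound for $t<t_0$, and
Lemma~\ref{lem:level} for $t\ge t_0$:
\begin{align*}
 \int_E\Phi_T(U)\,dx
 &=N\int_0^{T/N}\int_{E\cap\{U^{s(x)-1}>Nt\}}U\,dx\,dt\\
 &\le Nt_0\int_EU\,dx+\ve_1N\int_{E_R}G\min\{NG^{s(x)-1},T/N\}\,dx\\
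 &\le Nt_0\int_EU\,dx+\ve_1N^2\int_{E_R}\Phi_T(G)\,dx .
\end{align*}
Since $G\le2\max\{U,F/\gamma_0\}$, we have
$\Phi_T(G)\le2^{M^+}\big(\Phi_T(U)+\gamma_0^{-M^+}F^{s(x)}\big)$. By
\eqref{constants}, $2^{M^+}\ve_1N^2=\frac12$.
\end{proof}

\section{Calder\'on--Zygmund type estimates}\label{s:CZ}

The two proofs below are independent of each other. In each of them $\gamma_0$
is the constant of Section~\ref{s:covering} for the indicated $M^+$ and $L$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $s(x)=(1-\delta/p(x))q(x)$, so that
$U^{s(x)}=|\nabla u|^{(p(x)-\delta)q(x)}$, and similarly for $F$. Since
$\delta<\delta_0$, we have $1\le s\le q^+$, and $s$ is log-H\"older continuous
with constant $L=L_q+q^+L_p$. We use Section~\ref{s:covering} with this $L$ and
$M^+=\max\{q^+,2\}$. Let $C_0=4C_1/S_0$, so that $r\le R_0/4$. We may assume
that the right side of the asserted estimate is finite.

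We omit the center $x_0$ and write
\[
 [h]_\tau=\frac1{|\Om_{4r}|}\int_{\Om_\tau}h\,dx,\qquad
 Y=1+[F]_{4r},\qquad Z=[U^{1/2}]_{4r}.
\]
By \eqref{density}, both $|\Om_r|$ and $|\Om_{4r}|$ are comparable to $r^n$.
For $r\le r_1<r_2\le4r$, take $E=\Om_{r_1}$ and $R=r_2-r_1$ in
\eqref{lambda0}. Then $E_R\subset\Om_{r_2}$ and
\begin{equation}\label{lambda-local}
 \lambda_0\le C\Big(\frac r{r_2-r_1}\Big)^n\big([U]_{r_2}+Y\big).
\end{equation}

\emph{Step 1.} Apply Lemma~\ref{lem:level} with the constant exponent $2$ in
place of $s$, and with $t=\lambda_0$. On $\{U\le N\lambda_0\}$ use
$U\le(N\lambda_0)^{1/2}U^{1/2}$. By \eqref{lambda-local} and Young's
inequality,
\[
 [U]_{r_1}\le\tfrac14[G]_{r_2}+(N\lambda_0)^{1/2}Z
 \le\tfrac12[U]_{r_2}+CY+C\Big(\frac r{r_2-r_1}\Big)^nZ^2 .
\]
Lemma~\ref{lem:iteration} on $[2r,4r]$ gives $[U]_{2r}\le C(Y+Z^2)$.

\emph{Step 2.} Let $\bar s=s^+_{\Om_{4r}}$. For $r\le r_1<r_2\le2r$,
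Corollary~\ref{cor:main}, \eqref{lambda-local} and Step 1 give
\[
 [\Phi_T(U)]_{r_1}\le\tfrac12[\Phi_T(U)]_{r_2}+C[F^s]_{4r}
 +C\Big(\frac r{r_2-r_1}\Big)^{nM^+}(Y+Z^2)^{\bar s}.
\]
We apply Lemma~\ref{lem:iteration} on $[r,2r]$ and let $T\to\infty$, to obtain
\begin{equation}\label{almost}
 \fint_{\Om_r}U^{s(x)}dx\le C\big([F^s]_{4r}+Y^{\bar s}+Z^{2\bar s}\big).
\end{equation}

\emph{Step 3.} It remains to adjust the exponents. Put
\[
 \theta=1-\delta/p^-_{\Om_{4r}}\in[\tfrac12,1],\qquad
 J=1+\fint_{\Om_{4r}}|\nabla u|^{p(x)-\delta}dx .
\]
On $\Om_{4r}$ we have $U^\theta\le1+|\nabla u|^{p(x)-\delta}$, so
$Z^2\le J^{1/\theta}$ by Jensen's inequality. By \eqref{energy} and
$M_0\le1/r$, both $Y$ and $J$ lie between $1$ and $Cr^{-n-1}$. By log-H\"older
continuity,
\[
 |\bar s-s^-_{\Om_{4r}}|+|\bar s/\theta-q^-_{\Om_{4r}}|
 \le\frac C{\log(1/(8r))}.
\]
So \eqref{logholder} with $\rho=8r$, and Jensen's inequality, give
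\[
 Y^{\bar s}\le CY^{s^-_{\Om_{4r}}}\le C\big(1+[F^s]_{4r}\big),\qquad
 Z^{2\bar s}\le J^{\bar s/\theta}\le CJ^{q^-_{\Om_{4r}}}.
\]
Inserting these bounds in \eqref{almost} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We use Section~\ref{s:covering} with the given $M^+$ and with $L=L_s$, taking
$E=\Om$ and $R=R_0$. Then $E_R=\Om$, and $\lambda_0\le CM_0^{n+1}$ by
\eqref{R0}. In Corollary~\ref{cor:main} the first term on the right is finite
and can be absorbed. Letting $T\to\infty$ and using \eqref{energy}, we get
\[
 \int_\Om U^{s(x)}dx\le C\int_\Om F^{s(x)}dx+CM_0^{(n+1)(M^+-1)+1}.
\]
The last exponent equals $n(M^+-1)+M^+$, which is greater than $1$. Since
$s\ge1$, we have $M_0\le\int_\Om F^{s(x)}dx+2|\Om|+1$, and the theorem follows.
\end{proof}

\end{document}
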